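\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newenvironment{subproof}[1]{\renewcommand{\qedsymbol}{$\blacksquare$}\begin{proof}[Proof of Claim #1]}{\end{proof}}

\newcommand{\efx}{\textsf{EFX}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}

\title{Rainbow Cycle Number and Rainbow Path Degree:\\ Closing the Gap Asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Upper bounds on the rainbow cycle number $\R(d)$ yield $(1-\varepsilon)$-$\efx$ allocations with few discarded goods. It is known that $\R(d)\ge d$, and the upper bound has been lowered from $O(d^4)$ to $O(d\log d)$ and, most recently, to $ed$. A related parameter, the rainbow path degree $\HH(\ell)$, is known to lie between $(1/e-o(1))\ell^2$ and $\ell^2$, and was conjectured to equal $\lfloor \ell^2/2\rfloor-1$.

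In this paper, we determine both parameters asymptotically. We prove that $\HH(\ell)=\ell^2-O(\ell^{2-1/26})$, which disproves the conjectured formula, and that $\R(d)=d+O(d^{1-1/26})$. The same estimates hold in the permutation case, where the best previous upper bound on the rainbow cycle number was $2d-4$. It follows that every additive instance with $n$ agents has a $(1-\varepsilon)$-$\efx$ allocation that discards at most $(1+o(1))\sqrt{8n/\varepsilon}$ goods. The exact conjecture $\R(d)=d$ remains open.
\end{abstract}

\section{Introduction}

Consider $n$ agents with nonnegative additive valuations over a set of indivisible goods. An envy-free allocation of all the goods need not exist, and so the theory of fair division works with relaxations of envy-freeness. One of the most studied is envy-freeness up to any good \cite{CKM}.

\begin{definition}
An allocation is $\alpha$-$\efx$ if every agent values her own bundle at least $\alpha$ times as much as any other bundle with any one of its goods removed. For $\alpha=1$, we call it $\efx$.
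\end{definition}

Chaudhury, Kavitha, Mehlhorn, and Sgouritsa \cite{CKMS} showed that $\efx$ can be achieved if up to $n-1$ goods may be discarded. For $(1-\varepsilon)$-$\efx$, Chaudhury, Garg, Mehlhorn, Mehta, and Misra \cite{CGMMM} made the number of discarded goods sublinear by a reduction to an extremal problem. In this problem, a directed path or cycle in a multi-partite graph is \emph{rainbow} if no two of its vertices lie in the same part.

\begin{problem}[Rainbow Cycle]\label{prob}
Given $d$, find the largest $\ell$ for which some directed graph with $\ell$ nonempty parts, each of size at most $d$, has no rainbow cycle, although every vertex has an in-neighbor in each part other than its own. This number is the rainbow cycle number $\R(d)$.
\end{problem}

\begin{theorem}[Proved in \cite{CGMMM}; stated in this form in \cite{Siv}]\label{thm:efx}
For every integer $d\ge1$ and every $\varepsilon\in(0,1/2]$, every additive instance with $n$ agents has a $(1-\varepsilon)$-$\efx$ allocation with at most $\frac{2n}{\varepsilon d}+\R(d)$ discarded goods.
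\end{theorem}

The first bounds were $d\le\R(d)\le d^4+d$ \cite{CGMMM}. Berendsohn, Boyadzhiyska, and Kozma \cite{BBK} lowered the upper bound to $d^{2+o(1)}$ and conjectured that $\R(d)=d$. Next, Akrami \emph{et al.} \cite{AACGMM} and, independently, Chashm Jahan, Seddighin, Seyed-Javadi, and Sharifi \cite{CSSS} proved that $\R(d)\in O(d\log d)$. The latter authors introduced the rainbow path degree $\HH(\ell)$, proved that $\HH(\ell+1)\ge \ell^2/(20\ln\ell)$, and conjectured that $\HH(\ell)=\lfloor\ell^2/2\rfloor-1$. The best bounds so far are due to Sivashankar \cite{Siv}, who showed that $\R(d)<ed$ and $\HH(\ell)\ge(1/e-o(1))\ell^2$. Thus, both parameters were known up to a factor of about $e$.

In this paper, we remove this factor by proving that
\[
\HH(\ell)=(1-o(1))\,\ell^2\qquad\text{and}\qquad \R(d)=(1+o(1))\,d .
\]
In particular, the rainbow path degree is about twice its conjectured value. Our bound is also new for the Permutation Rainbow Cycle problem, which generalizes the problem of zero-sum cycles in group-labeled complete digraphs. There, the best known upper bounds were $2d-2$ \cite{BBK,AACGMM} and then $2d-4$ \cite{CSSS}.

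\paragraph{A short note on earlier ideas.} Lemma \ref{lem:count} is the counting argument of Sivashankar \cite{Siv}, in a slightly different setting. Deleting the vertices that reach a well-chosen vertex, and rerouting edges through that vertex, goes back to the work of Chv\'atal and Szemer\'edi \cite{CS} on the Caccetta--H\"aggkvist conjecture. Lemma \ref{lem:order} is a version, allowing some missing and backward edges, of the theorem of Kleitman and Kwiatkowski \cite{KK} on words that contain all permutations. Our proof of it uses a selection rule modeled on the moving knife of Dubins and Spanier \cite{DS}. We prove all of these lemmas in full.

\section{Preliminaries}

It is convenient to follow paths forward, so from now on we reverse all the edges in Problem \ref{prob}. By a \emph{graph} we mean a finite directed graph whose vertices are divided into parts $V_1,\ldots,V_k$, some of which may be empty, such that no edge lies inside a part and each vertex has at most one out-neighbor in each part. Two opposite edges form a cycle. A graph is \emph{rainbow-free} if it has no rainbow cycle.

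Following \cite{CSSS}, let $\Phi_{\ell,d}$ be the set of rainbow-free graphs with $\ell$ nonempty parts, each of size at most $d$, in which every vertex has an out-neighbor in every other part. Let $\Phi_{\ell,*}=\bigcup_d\Phi_{\ell,d}$. Deleting surplus edges creates no cycle, and so $\R(d)$ is the largest $\ell$ with $\Phi_{\ell,d}\ne\emptyset$. For a vertex $v$ of $G$, let $f_G(v)$ be the number of other vertices that can be reached from $v$ by a rainbow path. The \emph{rainbow path degree} is
\[
\HH(\ell)=\min_{G\in\Phi_{\ell,*}}\ \min_{v\in G}\ f_G(v).
\]

We also need graphs in which some edges are absent. A vertex \emph{misses} a part if it has no out-neighbor there. A graph has \emph{defect at most $\Delta$} if each vertex misses at most $\Delta$ parts, its own part included. For example, the graphs in $\Phi_{\ell,*}$ have defect $1$.

We identify parts with their indices, and for a set $S$ of parts we write $V_S=\bigcup_{j\in S}V_j$. An \emph{$S$-path} is a rainbow path whose first vertex is outside $V_S$ and whose other vertices are in $V_S$. For $v\notin V_S$ and $z\in V_S$, define
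\[
C(v,S)=\{y\in V_S:\text{some $S$-path goes from $v$ to $y$}\},\qquad
I(z,S)=\{u\notin V_S: z\in C(u,S)\}.
\]
Counting pairs in two ways, for every $W\subseteq V_S$ we have
\begin{equation}\label{eq:double}
\sum_{v\notin V_S}|C(v,S)\cap W|=\sum_{z\in W}|I(z,S)|.
\end{equation}

We end this section with two standard tools. The first is Chernoff's bound for the hypergeometric distribution \cite[Theorems 2.1 and 2.10]{JLR}. If $T$ is a uniformly random subset of prescribed size of a finite set, $B$ is a fixed set, and $\E|B\cap T|\le\mu$, then
\begin{equation}\label{eq:chernoff}
\Pr\big[|B\cap T|\ge 2\mu\big]\le e^{-\mu/3}.
\end{equation}

\begin{lemma}\label{lem:hit}
Let $N\ge1$ and $D>0$. Given at most $N$ subsets of a $k$-element set, each of size more than $D$, some set of at most $1+(k/D)\ln N$ elements meets all of them.
\end{lemma}
\begin{proof}
Draw $r=1+\lfloor (k/D)\ln N\rfloor$ elements independently and uniformly. The expected number of subsets that contain none of them is at most $Ne^{-rD/k}<1$.
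\end{proof}

\section{Our Results and Techniques}

Our main technical result is Theorem \ref{thm:vertices}: a nonempty rainbow-free graph with $m$ parts and defect at most $\sqrt m$ has at least $m^2-O(m^{2-1/26})$ vertices. From it we deduce
\[
\HH(\ell)\ge \ell^2-O(\ell^{2-1/26})\qquad\text{and}\qquad \R(d)\le d+O(d^{1-1/26}).
\]
The leading terms are optimal. We have not tried to optimize the error terms.

Let us describe the proof informally. Suppose that a rainbow-free graph has $k$ parts, and that we can find a set $S$ of $s\ll k$ parts and a vertex $z\in V_S$ with $|I(z,S)|\approx sk$. We delete $V_S$ and $I(z,S)$. A vertex that loses many edges in this way has a route to $z$, so we may give it the out-neighbors of $z$ without creating a rainbow cycle. The number of parts and the average size of a part both drop by about $s$. We repeat this until few parts are left. Since the average size cannot become negative, it must have been at least about $k$ at the start.

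The main task is therefore to find $z$. By Equation \eqref{eq:double}, it is enough to show that $|C(v,S)|$ is about $s^2$ or more for a typical vertex $v$ and a random set $S$. In a graph with no directed cycle at all, this is essentially the theorem of Kleitman and Kwiatkowski. Our graph may have many cycles that are not rainbow, but the counting argument of \cite{Siv} shows that any set of $o(k^2)$ vertices can be ordered so that each vertex has only $o(k)$ backward edges.

This does not yet help, because $C(v,S)$ depends on $S$, and the backward edges could point into exactly the parts of $S$. The key step is to break this dependence. We show that if no suitable $z$ exists, then $C(v,S)$ is usually contained in a small set that is determined \emph{before} $S$ is drawn. We order that set first. A random $S$ then receives only a small share of the backward edges.

Section \ref{sec:upper} carries out this plan. Section \ref{sec:perm} treats the permutation case and recalls the matching example. In Section \ref{sec:exact}, we discuss what is known about the exact values.

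\section{Upper Bound on the Rainbow Cycle Number}\label{sec:upper}

This section has three parts. First, we prove two lower bounds on $|C(v,S)|$: a rough one that needs no ordering, and a sharp one for almost ordered sets. Next, we combine them to find a vertex $z$ with a large set $I(z,S)$. Finally, we run the deletion process and derive our results.

\begin{lemma}[After \cite{Siv}]\label{lem:count}
Let $r\ge1$, and let $Y$ be a set of vertices of a rainbow-free graph. If $Y$ contains at least $r!$ rainbow paths with exactly $r$ vertices, then $|Y|\ge r^2/8$.
\end{lemma}
\begin{proof}
Suppose that two different rainbow paths have the same vertex set. Some two vertices appear on them in opposite orders, so this set contains a closed walk and hence a cycle. The cycle is rainbow, which is impossible. Therefore $r!\le\binom{|Y|}{r}\le|Y|^r/r!$. As $r!\ge(r/e)^r$, we get $|Y|\ge r^2/e^2\ge r^2/8$.
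\end{proof}

\begin{corollary}[of Lemma \ref{lem:count}]\label{cor:count}
The following hold in every rainbow-free graph.
\begin{enumerate}
\item[(i)] If every vertex misses at most half of the parts in a nonempty set $S$, then $|C(v,S)|\ge|S|^2/32$ for all $v\notin V_S$.
\item[(ii)] Every set $X$ of vertices has a linear order in which each vertex is preceded by at most $3\sqrt{|X|}$ of its out-neighbors.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), let $r=\lceil|S|/2\rceil$. Every vertex has out-neighbors in at least $r$ parts of $S$. When we build an $S$-path $v,y_1,\ldots,y_r$, there are thus at least $r-i+1$ choices for $y_i$. This gives at least $r!$ rainbow paths $y_1,\ldots,y_r$ in $C(v,S)$, and Lemma \ref{lem:count} applies.

For (ii), let $Y\subseteq X$ be nonempty and let $r$ be the minimum out-degree of the subgraph induced by $Y$. If $r\ge1$, we can again build a rainbow path $y_1,\ldots,y_r$ in $Y$ with at least $r-i+1$ choices for $y_i$. Hence $r\le\sqrt{8|Y|}\le3\sqrt{|X|}$. Now place last a vertex of minimum out-degree in $X$, remove it, and repeat.
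\end{proof}

Next, we show that the constant in part (i) can be raised almost to $1$ when there is a suitable order. Given a linear order on $C(v,S)\cup\{v\}$, we say that a part $j\in S$ is \emph{blocked} for a vertex $u$ of this set if $u$ misses $V_j$, or if the out-neighbor of $u$ in $V_j$ lies in $C(v,S)$ and precedes $u$.

\begin{lemma}\label{lem:order}
Let $q\ge4$ be an integer and let $t\ge q^5$ be a multiple of $q$. Let $S$ be a set of $t$ parts, let $v\notin V_S$, and let $C=C(v,S)$. Suppose that $C\cup\{v\}$ has a linear order, starting with $v$, in which at most $t/q^3$ parts of $S$ are blocked for each vertex. Then $|C|\ge(1-7/q)\,t^2$.
\end{lemma}
\begin{proof}
We may assume that $|C|\le t^2$. List the parts $j\in S$ in nondecreasing order of $|C\cap V_j|$, and cut the list into consecutive groups $\Gamma_1,\ldots,\Gamma_q$ of size $g=t/q$. We never use $\Gamma_q$ in a path, and below $h$ ranges over $1,\ldots,q-1$. Put $c_h=\max_{j\in\Gamma_h}|C\cap V_j|$. Each part in $\Gamma_{h+1}$ contains at least $c_h$ vertices of $C$, so
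\begin{equation}\label{eq:groups}
g\sum_h c_h\le|C|.
\end{equation}
In particular, $c_h\le qt$. Let $K=q^4$ and $s_h=\lfloor c_h/K\rfloor+1$. Then
\[
K(s_h-1)\le c_h<Ks_h\qquad\text{and}\qquad s_h\le 2t/q^3 .
\]

We grow an $S$-path $P$ in rounds, starting from the single vertex $v$. A group $\Gamma_h$ is \emph{active} if more than $g/q=t/q^2$ of its parts are not visited by $P$. A \emph{trial} of an active group $\Gamma_h$ is a tentative extension of $P$ by $s_h$ steps, defined as follows. At the current endpoint $u$, call a part of $\Gamma_h$ \emph{available} if it is not blocked for $u$ and has not been visited by $P$ or by the earlier steps of this trial. The out-neighbors of $u$ in the available parts belong to $C$, because each of them extends the current $S$-path. Hence they all come after $u$ in the order. The trial moves to the last of them.

At each step, among the parts of $\Gamma_h$ not visited by $P$, the number of unavailable parts is at most
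\begin{equation}\label{eq:unavailable}
s_h+t/q^3\le 3t/q^3<t/q^2 .
\end{equation}
Thus every trial can be completed.

In each round, every active group makes a trial from the same path $P$. The trial that ends latest in the order \emph{wins} and is appended to $P$, and the other trials are discarded. We stop when no group is active. Let $\rho\ge1$ be the number of rounds. To become inactive, $\Gamma_h$ must win at least $(1-1/q)g/s_h$ rounds. Therefore,
\begin{equation}\label{eq:rounds}
\rho\ge(1-1/q)\,g\sum_h\frac1{s_h}.
\end{equation}

\begin{claim}\label{cl:rounds}
We have $\rho\le K/(1-3/q)$.
\end{claim}
\begin{subproof}{\ref{cl:rounds}}
Let $\Gamma_h$ be the winner of the last round, and let $U$ be the set of its parts that are unvisited when that round begins. Then $|U|>t/q^2$, and $\Gamma_h$ makes a trial in every round. Consider a step of one of these trials, say from $u$ to $u'$. By Inequality \eqref{eq:unavailable}, at least $|U|-3t/q^3\ge(1-3/q)|U|$ parts of $U$ are available. By the choice of $u'$, each of these parts contains a vertex of $C$ in the interval $(u,u']$ of the order.

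In every round, the winning trial ends no earlier than the trial of $\Gamma_h$. Hence the $\rho s_h$ intervals obtained in this way are pairwise disjoint, and
\[
\rho s_h(1-3/q)|U|\le|C\cap V_U|\le c_h|U|<Ks_h|U|.\qedhere
\]
\end{subproof}

By the Cauchy--Schwarz inequality, Inequality \eqref{eq:rounds}, and Claim \ref{cl:rounds},
\[
\sum_h s_h\ge\frac{(q-1)^2}{\sum_h 1/s_h}\ge(q-1)^2(1-1/q)(1-3/q)\frac gK .
\]
Together with Inequality \eqref{eq:groups} and $t\ge q^5$, this gives
\[
|C|\ge gK\sum_h s_h-gKq\ge(1-1/q)^3(1-3/q)\,t^2-q^4t\ge(1-7/q)\,t^2 .\qedhere
\]
\end{proof}

Now we find the vertex $z$. From here on, $q$ is a sufficiently large integer, and
\[
t=q^{16},\qquad \beta=1-300/q .
\]

\begin{lemma}\label{lem:hub}
Let $G$ be a rainbow-free graph with $k$ parts, $N$ vertices, and defect at most $k/(8q^3)$, where $q^{25}\le k\le2q^{26}$ and $1\le N\le k^2$. Put $a=N/k$. Then there are a set $S$ of parts with $t\le|S|\le2qt$ and a vertex $z\in V_S$ such that
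\[
|I(z,S)|+|V_S|\ge|S|\,(a+\beta k).
\]
\end{lemma}
\begin{proof}
Suppose not. Since $a\le k$, for all $S$ with $t\le|S|\le2qt$ and all $z\in V_S$ we have
\begin{equation}\label{eq:small}
|I(z,S)|<|S|(a+\beta k)-|V_S|\le2|S|k .
\end{equation}
Let $L=qt$. Draw disjoint sets of parts $T_0,T_1,\ldots,T_q$ one after another, each uniformly from the parts not yet drawn, with $|T_0|=L$ and $|T_1|=\cdots=|T_q|=t$. Write $S_i=T_0\cup\cdots\cup T_i$, so that $|S_q|=2L\le k/q$. For $0\le i\le q$ and $v\notin V_{S_i}$, define
\[
W_i(v)=C(v,S_i)\cap V_{T_0},\qquad
X_i(v)=\big\{y\notin V_{T_0}:\ |C(y,T_0)\cap W_i(v)|\ge L^2/64\big\}.
\]
These two sets depend only on $v$ and $T_0,\ldots,T_i$. By Equation \eqref{eq:double} and Inequality \eqref{eq:small},
\begin{equation}\label{eq:container}
|X_i(v)|\le\frac{64}{L^2}\sum_{z\in W_i(v)}|I(z,T_0)|\le\frac{128\,k}{L}\,|W_i(v)| .
\end{equation}

Fix in advance, for every set of vertices, an order as in Corollary \ref{cor:count}(ii). Call a pair $(i,v)$ \emph{small} if $0\le i<q$, $v\notin V_{S_i}$, and $|X_i(v)|\le2qLk$. For a small pair $(i,v)$ and any vertex $u$, let $B_i(v,u)$ consist of the parts that $u$ misses and, if $u\in X_i(v)$, also the parts containing an out-neighbor of $u$ that precedes $u$ in the order on $X_i(v)$. Since $qL=q^{18}\le k/q^7$, we have
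\begin{equation}\label{eq:blocked}
|B_i(v,u)|\le\frac{k}{8q^3}+3\sqrt{2qLk}\le\frac{k}{4q^3}.
\end{equation}
Let $\mathcal E$ be the event that both of the following hold:
\begin{enumerate}
\item[(a)] every vertex misses at most $L/2$ parts of $T_0$;
\item[(b)] $|B_i(v,u)\cap T_{i+1}|\le t/q^3$ for every small pair $(i,v)$ and every vertex $u$.
\end{enumerate}

\begin{claim}\label{cl:prob}
The event $\mathcal E$ fails with probability at most $1/q$.
\end{claim}
\begin{subproof}{\ref{cl:prob}}
In expectation, a given vertex misses at most $L/4$ parts of $T_0$. By Inequality \eqref{eq:chernoff}, it violates (a) with probability at most $e^{-L/12}$.

For (b), condition on $T_0,\ldots,T_i$. This determines the small pairs $(i,v)$ and the sets $B_i(v,u)$, while $T_{i+1}$ is a uniformly random $t$-subset of at least $k/2$ remaining parts. By Inequality \eqref{eq:blocked}, the expected size of $B_i(v,u)\cap T_{i+1}$ is at most $t/(2q^3)$. So a given triple $(i,v,u)$ violates (b) with probability at most $e^{-t/(6q^3)}$. As $N\le4q^{52}$, the total probability of failure is at most $Ne^{-q^{17}/12}+qN^2e^{-q^{13}/6}\le1/q$.
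\end{subproof}

For $v\notin V_{S_q}$, put $w(v)=64|W_q(v)|/L^2$.

\begin{claim}\label{cl:growth}
If $\mathcal E$ holds, then for every $v\notin V_{S_q}$ we have
\[
\sum_{i=1}^q|C(v,T_i)|\ge\big(q-w(v)\big)(1-7/q)\,t^2 .
\]
\end{claim}
\begin{subproof}{\ref{cl:growth}}
We may assume that $w(v)\le q$. Since $W_0(v)\subseteq\cdots\subseteq W_q(v)$, Inequality \eqref{eq:container} shows that $(i,v)$ is small for all $0\le i<q$.

Suppose that there is a vertex $y\in C(v,T_{i+1})\setminus X_i(v)$. A $T_{i+1}$-path from $v$ to $y$ followed by a $T_0$-path from $y$ is an $S_{i+1}$-path. Hence $C(y,T_0)\subseteq W_{i+1}(v)$. By (a) and Corollary \ref{cor:count}(i), we have $|C(y,T_0)|\ge L^2/32$. Since $y\notin X_i(v)$, fewer than $L^2/64$ of these vertices lie in $W_i(v)$. Therefore,
\[
|W_{i+1}(v)|\ge|W_i(v)|+L^2/64 .
\]
This can happen for at most $w(v)$ indices $i\in\{0,\ldots,q-1\}$.

For every other index $i$, we have $C(v,T_{i+1})\subseteq X_i(v)$. Restrict the order on $X_i(v)$ to $C(v,T_{i+1})$, and put $v$ in front. Every part of $T_{i+1}$ that is blocked for a vertex $u$ belongs to $B_i(v,u)$. By (b) and Lemma \ref{lem:order}, we get $|C(v,T_{i+1})|\ge(1-7/q)t^2$.
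\end{subproof}

To finish, we estimate in two ways the expectation of
\[
Z=\sum_{i=1}^q\ \sum_{v\notin V_{T_i}}|C(v,T_i)| .
\]
By Equation \eqref{eq:double} and Inequality \eqref{eq:small}, the $i$th inner sum is at most $|V_{T_i}|\big(t(a+\beta k)-|V_{T_i}|\big)$. Each $T_i$ is uniformly distributed, so $\E|V_{T_i}|=ta$ and $\E\big[|V_{T_i}|^2\big]\ge(ta)^2$. It follows that
\begin{equation}\label{eq:upperZ}
\E Z\le q\cdot ta\cdot t\beta k=\beta\,qt^2N .
\end{equation}

On the other hand, Equation \eqref{eq:double} and Inequality \eqref{eq:small}, applied to $S_q$, give
\[
\sum_{v\notin V_{S_q}}w(v)=\frac{64}{L^2}\sum_{z\in V_{T_0}}|I(z,S_q)|\le\frac{256\,k}{L}\,|V_{T_0}| .
\]
By Claim \ref{cl:growth}, whenever $\mathcal E$ holds we have $Z\ge(1-7/q)t^2Q$, where
\[
Q=q\big(N-|V_{S_q}|\big)-\frac{256\,k}{L}\,|V_{T_0}| .
\]
Since $\E|V_{S_q}|\le N/q$ and $\E|V_{T_0}|=LN/k$, we have $\E Q\ge(q-257)N$. Moreover, $Q\le qN$ and $Z\ge0$ always hold. Hence Claim \ref{cl:prob} yields
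\[
\E Z\ge(1-7/q)\,t^2\,(\E Q-N)\ge(1-265/q)\,qt^2N .
\]
This contradicts Inequality \eqref{eq:upperZ}, because $\beta=1-300/q$.
\end{proof}

The next lemma describes how we repair a graph after deleting vertices. It will be used twice.

\begin{lemma}\label{lem:reroute}
Let $G$ be rainbow-free, let $F\subseteq Y$ be sets of vertices, and let $z$ be a vertex whose part is disjoint from $Y$. Form $G'$ from the subgraph induced by $Y$ as follows: for every $w\in F$, delete the outgoing edges of $w$, and add an edge from $w$ to every out-neighbor of $z$ that lies in $Y$ and outside the part of $w$. If $G'$ has a rainbow cycle, then $G$ has a rainbow path from $z$ to a vertex of $F$ whose vertices other than $z$ lie in $Y$.
\end{lemma}
\begin{proof}
The cycle must meet $F$, since otherwise it is a cycle of $G$. Let $y$ be the successor on the cycle of some vertex of $F$. Starting at $y$, follow the cycle up to the first vertex $w\in F$, where possibly $w=y$. All the edges traversed are edges of $G$, and so is $z\to y$. Thus $z,y,\ldots,w$ is the required path.
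\end{proof}

We can now prove our main technical result.

\begin{theorem}\label{thm:vertices}
Every nonempty rainbow-free graph with $m$ parts and defect at most $\sqrt m$ has at least $m^2-O(m^{2-1/26})$ vertices.
\end{theorem}
\begin{proof}
We may assume that $m$ is large. Let $q=\lfloor m^{1/26}\rfloor$, so that $q^{26}\le m\le2q^{26}$. Let $t$ and $\beta$ be as above, and put $D=q^{23/2}$ and $\gamma=1-302/q$. For a graph $G$ with $k$ parts and $N$ vertices, define
\[
\psi(G)=N/k-\gamma k .
\]

\begin{claim}\label{cl:step}
Let $G$ be a rainbow-free graph with $k$ parts, $N$ vertices, and defect at most $\Delta$, where $q^{25}\le k\le m$, $1\le N\le k^2$, and $\Delta\le q^{22}/8$. Then there is a nonempty rainbow-free graph $G'$ with at most $k-t$ parts, defect at most $\Delta+D$, and $\psi(G')\le\psi(G)$.
\end{claim}
\begin{subproof}{\ref{cl:step}}
Take $S$ and $z$ from Lemma \ref{lem:hub}, and write $I=I(z,S)$, $s=|S|$, and $a=N/k$. By Lemma \ref{lem:hit}, there is a set $S'$ of parts such that every vertex with more than $D$ out-neighbors in $I$ has an out-neighbor in $I\cap V_{S'}$, and
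\[
s':=|S'|\le1+(k/D)\ln N\le q^{15}\le s/q .
\]
As $I$ is disjoint from $V_S$, we may take $S'$ disjoint from $S$.

Let $Y$ be the set of vertices outside $I\cup V_S\cup V_{S'}$, and let $F$ be the set of vertices of $Y$ with an out-neighbor in $I\cap V_{S'}$. Let $G'$ be the graph of Lemma \ref{lem:reroute}. Its parts are the sets $V_j\setminus I$ with $j\notin S\cup S'$, and their number is $k'=k-s-s'\le k-t$.

First, $G'$ is rainbow-free. Otherwise, $G$ has a rainbow path that starts at $z$, continues in $Y$, and ends at some $w\in F$. Extend it by an edge from $w$ to a vertex $b\in I\cap V_{S'}$, and then by an $S$-path from $b$ to $z$. This is a rainbow cycle in $G$.

Second, no out-neighbor of $z$ lies in $I$, as this would also close a rainbow cycle. So $z$ has out-neighbors in at least $k'-\Delta>0$ parts of $G'$. In particular, $G'$ is nonempty, and a vertex of $F$ misses at most $\Delta+1$ parts of $G'$. A vertex of $Y\setminus F$ has at most $D$ out-neighbors in $I$, so it misses at most $\Delta+D$ parts of $G'$.

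Finally, by Lemma \ref{lem:hub} and the inequalities $a\le k$ and $s'\le s/q$,
\[
|Y|\le ak-s(a+\beta k)=ak'+as'-\beta sk\le ak'-(\beta-1/q)sk .
\]
Now $k'\le k$, $k-k'\le(1+1/q)s$, and $\gamma(1+1/q)\le\beta-1/q$. Therefore,
\[
|Y|/k'\le a-(\beta-1/q)s\le a-\gamma(k-k'),
\]
which says that $\psi(G')\le\psi(G)$.
\end{subproof}

Start with the given graph $G_0$, and apply Claim \ref{cl:step} as long as the current graph has $k\ge q^{25}$ parts and $N\le k^2$ vertices. There are at most $m/t\le2q^{10}$ steps. Hence the defect never exceeds $\sqrt m+2q^{10}D\le q^{22}/8$, and the claim applies at every step.

Let $G_1$ be the final graph. If it has $N>k^2$, then $\psi(G_1)>0$. If it has $k<q^{25}$, then $\psi(G_1)\ge-q^{25}\ge-m/q$. In both cases, $\psi(G_0)\ge\psi(G_1)\ge-m/q$. Thus $G_0$ has at least $(\gamma-1/q)m^2=(1-303/q)m^2$ vertices.
\end{proof}

Theorem \ref{thm:vertices} counts all the vertices of a graph. To bound the rainbow path degree, we apply it to the vertices reachable from a single vertex, after one more repair.

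\begin{theorem}\label{thm:H}
We have $\HH(\ell)\ge\ell^2-O(\ell^{2-1/26})$.
\end{theorem}
\begin{proof}
Let $\ell$ be large, let $G\in\Phi_{\ell,*}$, and let $v$ be a vertex of $G$. Let $S$ be the set of all parts except the part of $v$, and put $C=C(v,S)$. Then $f_G(v)=|C|$, and we may assume that $|C|\le\ell^2$.

For $u\in C$, let $M(u)$ be the set of parts $j\in S$ such that $u$ has an out-neighbor in $V_j\setminus C$. Every $S$-path from $v$ to $u$ visits every part in $M(u)$, because otherwise it could be extended to an $S$-path that ends outside $C$. By Lemma \ref{lem:hit}, some set $S'\subseteq S$ of size $O(\sqrt\ell\log\ell)$ meets every $M(u)$ of size more than $\sqrt\ell/2$.

Apply Lemma \ref{lem:reroute} with
\[
z=v,\qquad Y=C\setminus V_{S'},\qquad F=\{u\in Y:|M(u)|>\sqrt\ell/2\}.
\]
The resulting graph $G'$ has the $m=\ell-1-|S'|$ parts $C\cap V_j$ with $j\in S\setminus S'$, and each of them contains an out-neighbor of $v$. A vertex of $F$ misses only its own part. Any other vertex $u$ misses only its own part and parts in $M(u)$. So the defect of $G'$ is at most $1+\sqrt\ell/2\le\sqrt m$.

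If $G'$ had a rainbow cycle, then $G$ would have an $S$-path from $v$ to some $u\in F$ that avoids $V_{S'}$. This is impossible, since $S'$ meets $M(u)$. Hence $G'$ is rainbow-free, and Theorem \ref{thm:vertices} gives
\[
|C|\ge|Y|\ge m^2-O(m^{2-1/26})=\ell^2-O(\ell^{2-1/26}).\qedhere
\]
\end{proof}

\begin{corollary}[of Theorem \ref{thm:H}]\label{cor:R}
We have $\R(d)\le d+O(d^{1-1/26})$.
\end{corollary}
\begin{proof}
If $\Phi_{\ell,d}\ne\emptyset$, then $\HH(\ell)\le\ell d$, and so $\ell\le d+O(\ell^{1-1/26})$. This first gives $\ell\in O(d)$, and then the stated bound.
\end{proof}

\begin{corollary}
For every $\varepsilon\in(0,1/2]$, every additive instance with $n$ agents has a $(1-\varepsilon)$-$\efx$ allocation with at most $\sqrt{8n/\varepsilon}+O\big((n/\varepsilon)^{25/52}\big)$ discarded goods.
\end{corollary}
\begin{proof}
Use Corollary \ref{cor:R} in Theorem \ref{thm:efx} with $d=\lceil\sqrt{2n/\varepsilon}\rceil$.
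\end{proof}

This is smaller by a factor of about $\sqrt e$ than the bound that follows from $\R(d)<ed$. Since $\R(d)\ge d$, Theorem \ref{thm:efx} cannot give less than $\sqrt{8n/\varepsilon}$. Unlike \cite{Siv}, we prove only existence and do not give an efficient algorithm.

\section{Permutation Rainbow Cycle}\label{sec:perm}

Let $\Pi_{\ell,d}$ be the set of graphs in $\Phi_{\ell,d}$ in which every vertex also has exactly one in-neighbor in every other part. Define $\R_p(d)$ and $\HH_p(\ell)$ in the same way as $\R(d)$ and $\HH(\ell)$, using only these graphs. The following known example shows that our bounds are asymptotically tight even in this special case.

\begin{lemma}[\cite{CGMMM,CSSS}]\label{lem:example}
For every $\ell\ge1$, we have $\Pi_{\ell,\ell}\ne\emptyset$.
\end{lemma}
\begin{proof}
Take the residues modulo $\ell^2$ as vertices and the classes modulo $\ell$ as parts. Add edges from each $x$ to $x+1,\ldots,x+\ell-1$. Every vertex has exactly one out-neighbor and one in-neighbor in each other part. Along a rainbow cycle, the increments would add up to an integer between $1$ and $\ell(\ell-1)$, which is not a multiple of $\ell^2$.
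\end{proof}

\begin{corollary}\label{cor:final}
We have
\begin{gather*}
d\le\R_p(d)\le\R(d)\le d+O(d^{1-1/26}),\\
\ell^2-O(\ell^{2-1/26})\le\HH(\ell)\le\HH_p(\ell)\le\ell(\ell-1).
\end{gather*}
\end{corollary}
\begin{proof}
Combine $\Pi_{\ell,d}\subseteq\Phi_{\ell,d}$ with Lemma \ref{lem:example}, Theorem \ref{thm:H}, and Corollary \ref{cor:R}.
\end{proof}

For large $d$, this improves the bound $\R_p(d)\le2d-4$ by a factor of almost two. It also shows that the conjectured equality $\HH_p(\ell)=\HH(\ell)$ of \cite{CSSS} holds asymptotically.

\section{Exact Values}\label{sec:exact}

The experiments in \cite{CSSS} give $\HH(\ell)=1,3,7,11$ for $\ell=2,3,4,5$, in agreement with the formula $\lfloor\ell^2/2\rfloor-1$. By Theorem \ref{thm:H}, this formula fails for every sufficiently large $\ell$. The next lemma suggests that the exact value may be difficult to find. Let $\sigma(k)$ be the length of a shortest word over $\{1,\ldots,k\}$ that contains every permutation of these letters as a subsequence.

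\begin{lemma}
For every $\ell\ge2$, we have $\HH(\ell)\le\sigma(\ell-1)$.
\end{lemma}
\begin{proof}
Start with the graph of Lemma \ref{lem:example} and a shortest such word over $\{1,\ldots,\ell-1\}$. Put the letter $\ell$ in front of the word. For every position, add a new vertex to the part named by its letter, and let $v$ be the new vertex of $V_\ell$. Join each new vertex to the next occurrence of every other letter. If a letter does not occur again, use any old vertex of the corresponding part.

No cycle contains a new vertex, so the resulting graph $G$ is in $\Phi_{\ell,*}$. The parts visited after $v$ by a rainbow path from $v$ form a prefix of a permutation. Hence the path stays among the new vertices, and $f_G(v)\le\sigma(\ell-1)$.
\end{proof}

Thus every lower bound on $\HH$ is also a lower bound on $\sigma$, whose exact value is a long-standing open problem. Kleitman and Kwiatkowski \cite{KK} proved that $\sigma(k)\ge k^2-O_\delta(k^{7/4+\delta})$ for every $\delta>0$. Theorem \ref{thm:H} extends their result, with a weaker error term, from words to all the graphs in $\Phi_{\ell,*}$.

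For the rainbow cycle number, the remaining question is whether the error term can be removed.

\begin{conjecture}[\cite{BBK}]\label{conj}
For every $d\ge1$, we have $\R(d)=d$.
\end{conjecture}

We neither prove nor disprove this conjecture. It is known for $d\le4$ \cite{CGMMM,KS}. It would imply that the complete digraph on $|\Gamma|+1$ vertices has a zero-sum cycle under every labeling of its edges by a finite group $\Gamma$, a statement that was proved for groups of odd order, and announced for all groups, in \cite{CGHS}. Our method cannot reach the exact value in its present form, since Lemma \ref{lem:order} leaves some parts unused and every application of Claim \ref{cl:step} sacrifices the parts in $S'$. Corollary \ref{cor:final} does show that any counterexample to Conjecture \ref{conj} exceeds $d$ by only $O(d^{1-1/26})$ parts.

\end{document}
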